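\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}

\begin{document}

\title{Roth's theorem from three parallel progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Roth's theorem by expanding one square. We count the elements of an
extremal progression-free set on three parallel random progressions, and weight
the middle count by the squared difference of the outer two. The proof needs no
Fourier analysis, Diophantine approximation, cube lemma or regularity lemma,
and nothing in it is iterated. A variant of the computation gives Roth's bound
$N/\log\log N$.
\end{abstract}
\maketitle

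\section{Introduction}

Call a set of integers \emph{progression-free} if it does not contain three
distinct numbers in arithmetic progression, and write $r_3(N)$ for the maximum
size of a progression-free subset of $[N] := \{1,\dots,N\}$. The purpose of
this note is to give a short, self-contained proof of the theorem of Roth
\cite{roth}.

\begin{theorem}\label{main}
As $N \to \infty$, we have $r_3(N)/N \to 0$.
\end{theorem}

The idea is as follows. Take a largest progression-free set $S \subseteq [N]$,
of density about $\delta$, and let $X_0, X_1, X_2$ count its elements on three
random progressions of length $M$, of the form $P$, $P+y$, $P+2y$. If $S$ were
a random set, then weighting by $(X_0-X_2)^2$ would not change the mean of
$X_1$. Because $S$ is extremal, it behaves in this calculation just like a
random set, except that the three term progressions running across the three
rows are missing. These would have entered through the term $-2X_0X_1X_2$, so
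their absence \emph{raises} the weighted mean of $X_1$, from $\delta M$ to at
least $(\delta+\delta^2/2)M$. But $X_1$ never exceeds $r_3(M)$, which is about
$\delta M$.

Section \ref{proofsec} contains the whole proof. Section \ref{boundsec}, which
is not needed for Theorem \ref{main}, shows that the same weight yields Roth's
estimate $r_3(N) \ll N/\log\log N$. Far better bounds are known from deeper
methods; see \cite{kelleymeka}.

The shortest earlier proofs that we know also begin with an extremal set. They
are Roth's, especially as presented by Newman \cite{newman}, and Szemer\'edi's
(see \cite{grs} or \cite{klazar}). From them we take the observation that such
a set is evenly distributed on long progressions. Roth and Newman go on to
estimate an exponential sum at every frequency, by means of Dirichlet's
approximation theorem, and then count progressions using Parseval's identity
and the Cauchy--Schwarz inequality. Szemer\'edi goes on to build a cube of
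large dimension by induction, and then finds a nearly periodic member of an
increasing chain of sumsets. Here all of these later steps are replaced by the
evaluation of the two sides of a trivial inequality, \eqref{key} below. Like
Croot and Sisask \cite{crootsisask}, we compare $r_3(N)/N$ with $r_3(M)/M$ by
averaging over progressions of length $M$, a device due to Varnavides
\cite{varnavides}; their proof first enlarges $S$ using its Fourier transform
and simultaneous approximation. The triangle removal proof \cite{ruzsa} and
Lim's recent proof of Szemer\'edi's theorem \cite{lim} rest on regularity
lemmas.

The closest earlier work is Lewko's Fourier-free proof \cite{lewko}, which also
obtains a density increment from moments of sums along random progressions.
Lewko first shows, by repeated use of Cauchy--Schwarz, that the balanced
function of $S$ has large additive energy. He turns this into an increment on
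a progression modulo a prime with the help of a positivity lemma, passes to an
integer progression, and iterates\footnote{The resulting bound is
$r_3(N) \ll N/(\log\log N)^{1/11}$, and Lewko remarks that his argument does
not appear to reach Roth's exponent $1$.}. What we believe to be new here is
the use of three parallel rows with the weight $(X_0-X_2)^2$. This detects the
missing progressions directly, so that no measure of uniformity is required.

\section{Notation}

We write $1_S$ for the indicator function of $S$ and $\E$ for expectation.
Given $M$, we index our random points by the grid
\[ G := \{0,1,2\} \times [M], \]
viewed as a subset of the plane with coordinates $(s,i)$. Its \emph{middle row}
is given by $s=1$ and its \emph{outer rows} by $s=0$ and $s=2$. In Section
\ref{proofsec} the symbols $o$ and $O$ refer to $N \to \infty$ with $M$ fixed,
and may depend on $M$. Constants implied by $\ll$ are absolute. We shall use
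without comment that, by rescaling, a progression-free set has at most $r_3(n)$
elements in any arithmetic progression of length $n$.

\section{Proof of Theorem \ref{main}}\label{proofsec}

Put $\delta := \limsup r_3(N)/N$, and let $N \to \infty$ along a sequence on
which $r_3(N)/N \to \delta$. For each such $N$ take a progression-free set
$S \subseteq [N]$ of size $r_3(N)$.

Fix $M \geq 1$, set $L := \lfloor N/(M+3) \rfloor$, and choose $x,y,d$
independently and uniformly from $[L]$. For $u = (s,i) \in G$ define
\[ n_u := x + sy + id \in [N], \qquad \xi_u := 1_S(n_u), \]
and let $X_s := \sum_{i \in [M]} \xi_{(s,i)}$. Since $X_1$ counts the elements
of $S$ in a progression of length $M$, we always have $X_1 \leq r_3(M)$. Hence
\begin{equation}\label{key}
\E\,(X_1 - \delta M)(X_0-X_2)^2 \leq (r_3(M) - \delta M)\,\E\,(X_0-X_2)^2 .
\end{equation}
Both sides can be evaluated with the following lemma, whose proof we postpone
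to the end of the section.

\begin{lemma}\label{indep}
For each $u \in G$ we have $\E\,\xi_u = \delta + o(1)$. If $v,w \in G$, possibly
equal, lie on a line $a+bs+ci=0$ that has integer coefficients and misses $u$,
then
\[ \E\,(\xi_u - \delta)\xi_v\xi_w = o(1). \]
\end{lemma}

The case $v=w$ shows that $\E\,\xi_u\xi_v = \delta^2 + o(1)$ for any two
distinct points $u,v$. Now expand
\[ (X_0-X_2)^2 = \sum_{v,w} \pm\,\xi_v\xi_w, \]
where $v$ and $w$ range over the outer rows, and the sign is $+$ exactly when
they are in the same row. The signs sum to zero and there are $2M$ terms with
$v=w$, so
\begin{equation}\label{second}
\E\,(X_0-X_2)^2 = 2M(\delta - \delta^2) + o(1).
\end{equation}

The left side of \eqref{key} is likewise the sum of the terms
$\pm\,\E\,(\xi_u-\delta)\xi_v\xi_w$, with $u$ in the middle row. By the lemma,
such a term is $o(1)$ unless $v$ and $w$ are in different rows and $u$ is their
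midpoint. In that case the sign is $-$ and $n_v + n_w = 2n_u$. As $S$ is
progression-free, $\xi_u\xi_v\xi_w$ then vanishes unless $n_v = n_w$, which for
given $x,d$ happens for at most one $y$. Each midpoint term therefore equals
\[ \delta\,\E\,\xi_v\xi_w - \E\,\xi_u\xi_v\xi_w = \delta^3 + o(1). \]
At least $M^2/2$ pairs $(i,k) \in [M]^2$ have $i+k$ even, and each gives two
midpoint terms, with $\{v,w\} = \{(0,i),(2,k)\}$. Thus
\begin{equation}\label{third}
\E\,(X_1-\delta M)(X_0-X_2)^2 \geq \delta^3M^2 + o(1).
\end{equation}

Substituting \eqref{second} and \eqref{third} into \eqref{key} and letting
$N \to \infty$, we find that
\[ \delta^3 \leq 2(\delta-\delta^2)\left(\frac{r_3(M)}{M} - \delta\right) \]
for every $M$. We can choose $M$ to make $r_3(M)/M$ as close to $\delta$ as we
like. So $\delta = 0$, which is the theorem.

\begin{proof}[Proof of Lemma \ref{indep}]
Write $f := 1_S - \delta$. We first show that, for fixed $q \geq 1$,
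\begin{equation}\label{equi}
\sum_{n \in P} f(n) = o(N)
\end{equation}
uniformly over progressions $P \subseteq [N]$ of common difference $q$. Given
$\varepsilon > 0$, there is a constant $C$ such that
$r_3(n) \leq (\delta+\varepsilon)n + C$ for all $n$. So the sum of $f$ over any
progression in $[N]$ is at most $\varepsilon N + C$. On the other hand, the sum
of $f$ over $[N]$ is $o(N)$, and $[N] \setminus P$ is a disjoint union of at
most $q+1$ progressions: the other $q-1$ residue classes, and the two ends of
the class of $P$. The sum over $P$ is therefore at least
$o(N) - (q+1)(\varepsilon N + C)$, and \eqref{equi} follows.

Adding $(a,b,c)$ to $(x,y,d)$ adds $a+bs+ci$ to $n_{(s,i)}$. This leaves $n_v$
and $n_w$ unchanged, and changes $n_u$ by a fixed non-zero integer. Partition
$[L]^3$ into maximal progressions with step $(a,b,c)$. Each of these begins
within a bounded distance of a face of the cube, so there are $O(L^2)$ of them.
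Along each one $\xi_v\xi_w$ is constant, while $\xi_u - \delta = f(n_u)$ sums
to $o(N)$ by \eqref{equi}. Hence
\[ \E\,(\xi_u-\delta)\xi_v\xi_w = L^{-3} \cdot O(L^2) \cdot o(N) = o(1). \]
The same argument with step $(1,0,0)$, and without the factor $\xi_v\xi_w$,
gives $\E\,(\xi_u - \delta) = o(1)$.
\end{proof}

\section{A quantitative version}\label{boundsec}

If $x,y,d$ are chosen modulo a prime, then the independence in Lemma
\ref{indep} becomes exact, and $M$ can be as large as a power of $N$.

\begin{theorem}\label{bound}
For $N \geq 3$ we have $r_3(N) \ll N/\log\log N$.
\end{theorem}

Write $\rho(n) := r_3(n)/n$. Let $m \geq 2$ be even, and put $M := m^4$,
$N := m^5$ and $\alpha := \rho(N)$. Since $m$ divides $N$, we have
$\alpha \leq \rho(m)$. Take a progression-free set $S \subseteq [N]$ of size
$\alpha N$ and, by Bertrand's postulate, a prime $p$ with $2N < p < 4N$. Then
$S$ remains progression-free in $\F_p$, where it has density
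$\gamma := |S|/p \geq \alpha/4$.

Choose $x,y,d$ independently and uniformly from $\F_p$, and define $n_u$,
$\xi_u$ and $X_s$ as before. The function $h := 1_S - \alpha 1_{[N]}$ has mean
zero on $\F_p$. Put
\[ Y := \sum_{j \in [M]} h(n_{(1,j)}), \qquad W := (X_0-X_2)^2 . \]
If $u,v,w \in G$ are not collinear, then the determinant of the linear forms
$n_u,n_v,n_w$ is a non-zero integer of absolute value less than $2M < p$. These
three variables are thus uniform and independent, and in particular so are
$n_u,n_v$ whenever $u \neq v$. Expanding as in Section \ref{proofsec}, we find
that $\E\,W = 2M\gamma(1-\gamma)$, and that only the midpoint terms contribute
to $\E\,YW$. There are exactly $M^2$ of them, as $M$ is even. At least half of
the pairs in $S^2$ have an even sum, and so a midpoint in $[N]$, while only the
$|S|$ diagonal pairs have their midpoint in $S$. Therefore
\begin{equation}\label{lower}
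\E\,YW = -\frac{M^2}{p^2}\sum_{n,n' \in S} h\left(\frac{n+n'}{2}\right)
\geq M^2\gamma\left(\frac{\alpha\gamma}{2} - \frac1p\right).
\end{equation}
The next lemma, proved below, takes the place of the bound $X_1 \leq r_3(M)$.

\begin{lemma}\label{wrap}
If $d \neq 0$, then $Y \leq (\rho(m) - \alpha + 4/m)M$.
\end{lemma}

The event $d=0$ has probability $1/p$. On it $Y \leq M$, and $W$ has conditional
mean $2M^2\gamma(1-\gamma) = M\,\E\,W$. Its contribution to $\E\,YW$ is thus at
most $(M^2/p)\,\E\,W \leq (M/m)\,\E\,W$, and so
\[ \E\,YW \leq 2M^2\gamma\,(\rho(m) - \alpha + 5/m). \]
Together with \eqref{lower} and $\gamma \geq \alpha/4$, this gives
\begin{equation}\label{recursion}
\rho(m^5) + \rho(m^5)^2/16 \leq \rho(m) + 6/m .
\end{equation}

Let $m_k := 2^{5^k}$, so that $m_k \geq 6(k+1)^2$ for $k \geq 1$. We claim that
$\rho(m_k) \leq 40/k$. This is trivial for $k=1$. If it held for $k$ but failed
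for $k+1$, then \eqref{recursion} would give the contradiction
\[ \frac{100}{(k+1)^2} \leq \frac{40}{k(k+1)} + \frac{6}{m_k}
\leq \frac{81}{(k+1)^2}. \]
Finally, suppose that $m_k \leq n < m_{k+1}$ with $k \geq 1$. Covering $[n]$ by
intervals of length $m_k$ shows that
$\rho(n) \leq 2\rho(m_k) \leq 80/k \ll 1/\log\log n$. This proves Theorem
\ref{bound}.

\begin{proof}[Proof of Lemma \ref{wrap}]
Only the indices in $J := \{j \in [M] : n_{(1,j)} \in [N]\}$ contribute to $Y$.
By the pigeonhole principle there are integers $q,t$ with $1 \leq q \leq m^2$,
$|t| \leq p/m^2$ and $qd \equiv t \pmod p$. Partition $[M]$ into at most
$M/m^2 + q \leq 2m^2$ progressions of difference $q$ and length at most $m^2$.
Along each of them $n_{(1,j)}$ moves in steps of $t$ through a total distance
less than $p$, so the indices belonging to $J$ form at most two runs. Hence $J$
is a disjoint union of at most $4m^2$ progressions.

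Cut these into progressions of length $m$, leaving at most $4m^3 = 4M/m$ indices
over. Since $d \neq 0$ and $M < p$, the set of $j \in [M]$ with
$n_{(1,j)} \in S$ is progression-free. So each of the at most $M/m$ pieces
contributes at most $(\rho(m)-\alpha)m$ to $Y$, and each leftover index
contributes at most $1$.
\end{proof}

\section{Acknowledgments}

Several ingredients are borrowed. The limiting density and the estimate
\eqref{equi} go back to Roth \cite{roth}, and \eqref{key} plays the part of his
bound for a triple product of exponential sums by a supremum times a mean
square. Moving in a direction that fixes some linear forms but not another is a
standard device in the counting of linear patterns. Lemma \ref{wrap} is the
usual passage from modular to integer progressions, a version of which appears
in \cite{lewko}.

\end{document}
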